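\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\hilb}{\Hilb^n(\IC^2)}
\newcommand{\LambdaQ}{\Lambda_{\IQ(q,t)}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\opE}{\mathscr{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Multiplication in the K-theoretical McKay correspondence]
{A short proof of the multiplication formulas for the K-theoretical McKay
correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The McKay correspondence identifies the Grothendieck group of the Hilbert
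scheme of points on the affine plane with a space of symmetric functions.
Boissi\`ere described the operator that corresponds to the tensor product with a
linearized bundle, and wrote it as a differential operator for the tautological
bundle. We obtain the first formula by taking fibres of vector bundles, without
localization, and the second from a first-order Taylor expansion. We also give
a short proof of the formula of Koncki and Zielenkiewicz for Adams powers, in a
form valid for any bundle.
\end{abstract}

\maketitle

\section{Introduction}

Let the symmetric group $S_n$ act on $\IC^{2n}=(\IC^2)^n$ by permuting the
factors. The Hilbert scheme $\hilb$ is a crepant resolution of the quotient,
and the theorems of Bridgeland-King-Reid (\cite{BKR}) and Haiman (\cite{H2})
yield a linear isomorphism
$$
\Theta:\Lambda^n\longrightarrow K(\hilb)
$$
from the symmetric functions of degree $n$ to the Grothendieck group. All
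Grothendieck groups in this paper are tensored with $\IQ$. A question of
Nakajima (\cite[Question 4.23]{N}) takes here the following form:

\smallskip
\noindent\textbf{Multiplication problem.} Given a vector bundle $F$ on $\hilb$,
find the endomorphism $\opE_F$ of $\Lambda^n$ such that
$F\otimes\Theta(y)=\Theta(\opE_F(y))$ for all $y\in\Lambda^n$.
\smallskip

Boissi\`ere's solution (\cite{B}) involves the torus $T=(\IC^*)^2$, whose fixed
points $\xi_\mu$ in $\hilb$ correspond to the partitions $\mu$ of $n$. For a
$T$-linearized bundle $F$, let $F_\mu\in\IQ[q^{\pm1},t^{\pm1}]$ be the
character of the fibre at $\xi_\mu$, and let $\nabla_F$ be the operator that
multiplies each \emph{modified Macdonald polynomial} $\tH_\mu$ by $F_\mu$. We
write $\omega$ for the algebra involution that changes the sign of every power
sum $p_r$, and mark adjoints for the usual scalar product with a star.

\begin{theorem}[Boissi\`ere]\label{th:intro1}
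For every $T$-linearized vector bundle $F$ on $\hilb$, the matrix of $\nabla_F$
in the Schur basis has entries in $\IQ[q^{\pm1},t^{\pm1}]$, and:
$$
\opE_F=\left(\omega\nabla_F^*\omega\right)_{q=1,t=1}.
$$
\end{theorem}

\begin{theorem}[Boissi\`ere]\label{th:intro2}
For the rank $n$ tautological bundle $B_n$, the operator $\opE_{B_n}$ is the
restriction to $\Lambda^n$ of:
$$
\opE:=\Coeff\left(z^0,\Big(\sum_{r\geq1}rp_rz^r\Big)
\exp\Big(\sum_{r\geq1}\frac{\partial}{\partial p_r}z^{-r}\Big)\right).
$$
\end{theorem}

The proof of theorem \ref{th:intro1} in \cite{B}, modelled on Haiman
\cite[Proposition 5.4.9]{H4}, works with $\Theta^{-1}$, which is a direct
image. It computes the Frobenius series of this direct image by Bott's formula,
divides by the series of $\cO(\IC^{2n})$ for the internal product of symmetric
functions, and converts the resulting plethysm into an adjoint by the
orthogonality relations of the Macdonald polynomials. Theorem \ref{th:intro2}
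is then reached by finding a plethystic formula for
$\omega\nabla_{B_n}^*\omega$, expanding it on products of power sums and
matching the terms with those of $\opE$. Koncki and Zielenkiewicz (\cite{KZ})
extended theorem \ref{th:intro2} to the Adams powers of $B_n$, which gives a
second proof of it. They start from theorem \ref{th:intro1}, and use the
factorization of $\tH_\mu$ at $t=1$ to show that the adjoint operators are
derivations, which they then compute.

We work with $\Theta$ itself. It sends the Schur functions to vector bundles,
and in its equivariant form \emph{the fibre of $\Theta(y)$ at $\xi_\mu$ is the
scalar product of $y$ with $\omega\tH_\mu$}, up to a factor independent of $y$.
Since tensor products are computed fibre by fibre, theorem \ref{th:intro1}
follows at once (\S\ref{s:linearized}). Bott's formula, the localization
theorem, the Frobenius series of modules, the internal product and the
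orthogonality relations are not needed. For theorem \ref{th:intro2} we set
$q=t=1$ \emph{before} taking the adjoint. Only the linear term of a Taylor
expansion survives, and this term is the derivation of \cite{KZ}, already in
closed form (\S\ref{s:tautological}).

The two substantial geometric results that we quote are also the starting point
of \cite{B} and \cite{KZ}: the equivalence that defines $\Theta$, and Haiman's
realization of $\tH_\mu$ as the character of a fibre. They are stated in
\S\ref{s:Hilbert}. No result of \cite{B} or \cite{KZ} is assumed. The last
section is a complement on Adams powers and plays no role in the two main
proofs.

\section{Symmetric functions}

\subsection{Power sums and the scalar product} (\cite[Chapter I]{M})

Let $\Lambda=\IQ[p_1,p_2,\ldots]=\bigoplus_n\Lambda^n$, where $p_r$ has degree
$r$. For a partition $\lambda$ with $l(\lambda)$ parts, put
$p_\lambda=\prod_ip_{\lambda_i}$ and write $\lambda'$ for the conjugate
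partition. The Schur functions $s_\lambda$, $\lambda\vdash n$, correspond to the
irreducible representations $V^\lambda$ of $S_n$ and are an orthonormal basis
of $\Lambda^n$ for the scalar product $\langle,\rangle$. The $p_\lambda$ are an
orthogonal basis, so the involution $\omega:p_r\mapsto-p_r$ is a self-adjoint
isometry.

We identify a symmetric function with the operator of multiplication by it, and
put $\partial_r=\partial/\partial p_r$. Then $p_r^*=r\partial_r$. The complete
symmetric functions $h_k$ and their adjoints therefore have the generating
series:
\begin{equation}\label{eq:h}
\sum_{k\geq0}h_kz^k=\exp\Big(\sum_{r\geq1}\frac{p_r}{r}z^r\Big),\qquad
\sum_{k\geq0}h_k^*z^{-k}=\exp\Big(\sum_{r\geq1}\partial_rz^{-r}\Big).
\end{equation}
Set $R=\IQ[q^{\pm1},t^{\pm1}]$. The scalar product and $\omega$ are extended
linearly to $\Lambda_R=\Lambda\otimes R$ and
$\LambdaQ=\Lambda\otimes\IQ(q,t)$.

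\subsection{Macdonald polynomials} (\cite[\S2]{H1})

Write $f[X/(1-u)]$ for the result of replacing each $p_r$ by $p_r/(1-u^r)$ in
$f$, and $\geq$ for the dominance order. For $\mu\vdash n$, the two subspaces
\begin{equation}\label{eq:spaces}
\IQ(q,t)\big\{s_\lambda[X/(1-q)]\;\big|\;\lambda\geq\mu\big\},\qquad
\IQ(q,t)\big\{s_\lambda[X/(1-t)]\;\big|\;\lambda\geq\mu'\big\}
\end{equation}
of $\LambdaQ^n$ meet in a line, and $\tH_\mu=\tH_\mu(q,t)$ is the element of
this line with $\langle s_{(n)},\tH_\mu\rangle=1$
(\cite[Proposition 2.6]{H1}). The $\tH_\mu$ are a basis of $\LambdaQ^n$.

They are also the eigenvectors of the Macdonald operator, which is how they are
introduced in \cite{B}. To state this, put $M=(1-q)(1-t)$ and
$$
a_r=\frac{(1-q^r)(1-t^r)}{M}\in\IQ[q,t],\qquad
B_\mu=\sum_{(i,j)\in D(\mu)}t^iq^j,
$$
where $D(\mu)=\{(i,j)\in\IN^2\,|\,j<\mu_{i+1}\}$. Write $f(p_r+b_r)$ for the
result of replacing every $p_r$ by $p_r+b_r$ in $f$. The operator
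\begin{equation}\label{eq:Delta}
\Delta f=\Coeff\left(z^0,f(p_r+Ma_rz^{-r})
\exp\Big(-\sum_{r\geq1}\frac{p_r}{r}z^r\Big)\right)
\end{equation}
satisfies $\Delta\tH_\mu=(1-MB_\mu)\tH_\mu$.

We need a weak form of a classical symmetry (see \cite[VI.8]{M}):

\begin{lemma}\label{lemm:symmetry}
There is a non-zero $c_\mu\in\IQ(q,t)$ such that
$\tH_\mu(q^{-1},t^{-1})=c_\mu\,\omega\tH_\mu$.
\end{lemma}

\begin{proof}
Consider the ring involution $p_r\mapsto-p_r$, $q\mapsto q^{-1}$,
$t\mapsto t^{-1}$. For $u\in\{q,t\}$ it multiplies $p_r/(1-u^r)$ by $u^r$, hence
$s_\lambda[X/(1-u)]$ by $u^n$. So it preserves both spaces (\ref{eq:spaces}),
and thus the line spanned by $\tH_\mu$.
\end{proof}

\section{Hilbert schemes on the affine plane}
\label{s:Hilbert}

\subsection{Tautological bundles and fixed points} (\cite{H2,H3,N})

The smooth quasi-projective variety $\hilb$ parameterizes the ideals
$I\subset\IC[x,y]$ of colength $n$, and $B_n$ is the bundle with fibre
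$\IC[x,y]/I$ at $I$. The torus $T$ acts with weight $t$ on $x$ and weight $q$ on
$y$. The fixed point $\xi_\mu$ is the ideal spanned by the monomials $x^iy^j$
with $(i,j)\notin D(\mu)$. Taking the character of the fibre at $\xi_\mu$ is a
homomorphism of $R$-algebras:
$$
K_T(\hilb)\longrightarrow R,\qquad F\longmapsto F_\mu.
$$
For instance, $(B_n)_\mu=B_\mu$.

By \cite{H2}, $\hilb$ is also the Hilbert scheme of regular $S_n$-orbits in
$\IC^{2n}$. The structure sheaf of the universal orbit pushes down to a
$T$-linearized bundle $P$ of rank $n!$ on $\hilb$, with compatible actions of
$S_n$ and of $A=\cO(\IC^{2n})$. Put $P_\lambda=\Hom_{S_n}(V^\lambda,P)$.

\begin{theorem}[Haiman]\emph{(\cite{H2}, \cite[Proposition 3.4]{H3})}
\label{th:Haiman}
For all partitions $\lambda,\mu$ of $n$, one has
$(P_\lambda)_\mu=\langle s_\lambda,\tH_\mu\rangle$.
\end{theorem}

\subsection{The McKay correspondence} (\cite{BKR,H3,IN})

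Let $D^b_{S_n}(A)$ be the bounded derived category of finitely generated
$S_n$-equivariant $A$-modules.

\begin{theorem}[Bridgeland-King-Reid, Haiman]
\emph{(\cite{BKR}, \cite[\S5]{H3})}\label{th:BKR}
The functor $\Upsilon=\mathbf{R}\Gamma(P\otimes-)$ is an equivalence from
$D^b(\hilb)$ to $D^b_{S_n}(A)$.
\end{theorem}

By the Thom isomorphism (\cite[Theorem 5.4.17]{CG}), the modules
$V^\lambda\otimes A$ form a $\IQ$-basis of $K_{S_n}(\IC^{2n})$ and an $R$-basis
of $K_{S_n\times T}(\IC^{2n})$. The map $\Theta$ is defined by
$\Theta(s_\lambda)=\Upsilon^{-1}(V^\lambda\otimes A)$. The next statement is a
known formal consequence of theorem \ref{th:BKR} (compare
\cite[Formula (5.3)]{IN} and \cite[\S5.4]{H4}); we include its proof.

\begin{proposition}\label{prop:basis}
The $R$-linear map $\Theta_T:\Lambda^n_R\rightarrow K_T(\hilb)$ that sends
$s_\lambda$ to the dual bundle $P_\lambda^*$ is an isomorphism. On setting
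$q=t=1$ and forgetting the action of $T$, it becomes $\Theta$.
\end{proposition}

\begin{proof}
The functor $\Upsilon=\mathbf{R}\Hom(P^*,-)$ has the left adjoint
$L(N)=(P^*\otimes_A^{\mathbf{L}}N)^{S_n}$, both with and without the action of
$T$. Without it, the unit and the counit of this adjunction are isomorphisms by
theorem \ref{th:BKR}. They are then isomorphisms with the action of $T$ too,
because being a quasi-isomorphism does not depend on the equivariant structure.
So $L$ is inverse to $\Upsilon$ in both settings, and it sends the basis
element $V^\lambda\otimes A$ to $(P^*\otimes V^\lambda)^{S_n}=P_\lambda^*$.
\end{proof}

\section{Multiplication by a linearized bundle}
\label{s:linearized}

The definitions of $\opE_F$ and $\nabla_F$ make sense for any class
$F\in K_T(\hilb)$. We prove theorem \ref{th:intro1} together with its
equivariant form.

\begin{theorem}\label{th:linearized}
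For $F\in K_T(\hilb)$, the operator $\omega\nabla_F^*\omega$ preserves
$\Lambda^n_R$ and:
$$
F\otimes\Theta_T(y)=\Theta_T(\omega\nabla_F^*\omega\,y)\qquad
\forall y\in\Lambda_R^n.
$$
Consequently $\nabla_F$ preserves $\Lambda_R^n$, and
$\opE_F=(\omega\nabla_F^*\omega)_{q=1,t=1}$.
\end{theorem}

\begin{proof}
Dualizing a representation of $T$ inverts its weights, so theorem
\ref{th:Haiman} gives
$(P_\lambda^*)_\mu=\langle s_\lambda,\tH_\mu(q^{-1},t^{-1})\rangle$. By lemma
\ref{lemm:symmetry} and linearity:
$$
\Theta_T(y)_\mu=c_\mu\langle y,\omega\tH_\mu\rangle\qquad
\forall y\in\Lambda_R^n.
$$
Given $y$, proposition \ref{prop:basis} provides $y'\in\Lambda_R^n$ with
$\Theta_T(y')=F\otimes\Theta_T(y)$. Take the fibre of this equality at
$\xi_\mu$ and cancel $c_\mu$:
$$
\langle y',\omega\tH_\mu\rangle
=F_\mu\langle y,\omega\tH_\mu\rangle
=\langle y,\omega\nabla_F\tH_\mu\rangle
=\langle\omega\nabla_F^*\omega\,y,\omega\tH_\mu\rangle.
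$$
The $\omega\tH_\mu$ are a basis of $\LambdaQ^n$, so
$y'=\omega\nabla_F^*\omega\,y$. Thus the matrix of $\omega\nabla_F^*\omega$ in
the Schur basis has entries in $R$, and so has that of $\nabla_F$. Forgetting
the action of $T$ gives the formula for $\opE_F$.
\end{proof}

\section{Multiplication by the tautological bundle}
\label{s:tautological}

By (\ref{eq:h}), the operator of theorem \ref{th:intro2} is
$\opE=\sum_{r\geq1}rp_rh_r^*$. That theorem is therefore the second formula of
the following one.

\begin{theorem}\label{th:tautological}
On $\Lambda^n$ one has:
$$
\opE_{B_n}^*=\sum_{r\geq1}r^2h_r\partial_r,\qquad
\opE_{B_n}=\sum_{r\geq1}rp_rh_r^*.
$$
\end{theorem}

\begin{proof}
Let $f\in\Lambda^n$. Conjugate (\ref{eq:Delta}) by $\omega$ and apply Taylor's
formula to the polynomial $f$. In the ring $\Lambda[q,t]$ this gives:
\begin{align*}
\omega\Delta\omega\,f
&=\Coeff\Big(z^0,f(p_r-Ma_rz^{-r})\sum_{k\geq0}h_kz^k\Big)\\
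&\equiv f-M\sum_{r\geq1}a_rh_r\partial_rf\pmod{M^2}.
\end{align*}
On $\LambdaQ^n$ we have $\Delta=\Id-M\nabla_{B_n}$, since both sides multiply
$\tH_\mu$ by $1-MB_\mu$. Hence:
$$
\omega\nabla_{B_n}\omega\,f\equiv\sum_{r\geq1}a_rh_r\partial_rf\pmod M.
$$
Now set $q=t=1$. Then $M=0$ and $a_r=r^2$, and the left-hand side becomes
$\opE_{B_n}^*f$ by theorem \ref{th:linearized}. This is the first formula. The
second is its adjoint, because $(r\partial_r)^*=p_r$.
\end{proof}

\section{A complement on Adams powers}

Fix $j\geq1$, let $\psi^j$ be the Adams operation, and define
$J:\Lambda\rightarrow\Lambda$ by $Jp_\lambda=j^{l(\lambda)}p_\lambda$. We borrow
from \cite{KZ} the idea of setting $t=1$ first. It is known
(\cite[VI.8, Example 7]{M}, \cite[Proposition 3.5.8]{H4}) that $\tH_\mu(q,1)$ is
a non-zero scalar multiple of
$$
v_\mu(q)=\prod_ih_{\mu_i}[X/(1-q)].
$$
The $v_\mu(q)$, $\mu\vdash n$, are a basis of $\Lambda^n\otimes\IQ(q)$, since
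the products $\prod_ih_{\mu_i}$ are a basis of $\Lambda^n$. A change of
variables now replaces the computation of the operators.

\begin{proposition}
For every $F\in K(\hilb)$ one has $\opE_{\psi^jF}=J^{-1}\opE_FJ$.
\end{proposition}

\begin{proof}
By proposition \ref{prop:basis} we may lift $F$ to $K_T(\hilb)$, and then
$(\psi^jF)_\mu=F_\mu(q^j,t^j)$. By theorem \ref{th:linearized},
$\nabla_F=\nabla_F(q,t)$ is a matrix of Laurent polynomials. Setting $t=1$ in
its definition gives $\nabla_F(q,1)v_\mu(q)=F_\mu(q,1)v_\mu(q)$, and likewise
for $\psi^jF$. The $\IQ(q)$-algebra automorphism
$\sigma:p_r\mapsto\frac{1-q^{jr}}{1-q^r}p_r$ sends $v_\mu(q^j)$ to $v_\mu(q)$.
Therefore:
$$
\nabla_{\psi^jF}(q,1)\,\sigma=\sigma\,\nabla_F(q^j,1),
$$
as both sides send the basis vector $v_\mu(q^j)$ to $F_\mu(q^j,1)v_\mu(q)$. At
$q=1$ the map $\sigma$ becomes $J$, which is self-adjoint and commutes with
$\omega$. Taking adjoints and conjugating by $\omega$, we obtain
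$J\opE_{\psi^jF}=\opE_FJ$ from theorem \ref{th:linearized}.
\end{proof}

Since $J^{-1}p_rJ=j^{-1}p_r$ and $J^{-1}\partial_rJ=j\partial_r$ as operators,
the case $F=B_n$ is the formula conjectured in \cite[Conjecture 8.1]{B} and
first proved in \cite{KZ}:
$$
\opE_{\psi^jB_n}=\frac1j\Coeff\left(z^0,\Big(\sum_{r\geq1}rp_rz^r\Big)
\exp\Big(j\sum_{r\geq1}\frac{\partial}{\partial p_r}z^{-r}\Big)\right).
$$
Conversely, this formula implies the proposition once one knows that the Adams
powers of $B_n$ generate the algebra $K(\hilb)$.

\end{document}
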